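\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dive}{\mathrm{div}}

\title{On cross-diffusion systems without detailed balance: travelling waves in the Shigesada--Kawasaki--Teramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Shigesada--Kawasaki--Teramoto system without reaction terms is parabolic for all positive coefficients, and its positive constant states are linearly stable. It is known to have an entropy and to relax to equilibrium under detailed balance or dominant self-diffusion. We show that both properties fail in general. First, by freezing the interactions and applying a fixed point argument, we construct positive coefficients for which the system has a nonconstant smooth travelling wave on the torus. Then we show that one component of such a wave can approximate any positive profile. Finally, we deduce that the system may admit no entropy at all, and that a weak limit of uniformly bounded smooth solutions need not be a solution.
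\end{abstract}

\medskip

\textbf{MS Classification:} 35K59, 35C07, 35B40, 35Q92.

\section{Introduction}

The system
\[
\partial_t u_i=\Delta\Big(\Big(a_{i0}+\sum_{j=1}^n a_{ij}u_j\Big)u_i\Big),\qquad i=1,\dots,n,
\]
introduced for two species by Shigesada, Kawasaki and Teramoto \cite{skt}, is the prototype of cross-diffusion in population dynamics. Individuals perform an unbiased random walk, and they move faster where it is crowded. There are no births or deaths. For all positive coefficients the system is normally elliptic \cite{cj21}, so that Amann's local theory \cite{amann} applies, and positive constant states are linearly stable. It is therefore natural to expect that every species eventually spreads out evenly.

\smallskip

This expectation has been confirmed in two situations. The first is the \emph{detailed balance case}, where $\pi_ia_{ij}=\pi_ja_{ji}$ for some weights $\pi_i>0$. This is automatic for two species with positive coefficients \cite{cj06}. The functional $\sum_i\pi_i\int u_i\log u_i$ then decreases, and its dissipation provides both the compactness needed for global weak solutions and the relaxation to equilibrium; see Chen, Daus and J\"ungel \cite{cdj} and also \cite{ddd,lm}. The second is the case of \emph{dominant self-diffusion}, treated in \cite{cdj} and, under a weaker condition and with a logarithmic entropy, by Chen, J\"ungel and Wang \cite{cjw}. For general coefficients, examples in \cite{cdj} show that the Boltzmann entropy may increase for a short time. They leave open the possibility of another Lyapunov functional, and the question of which cross-diffusion systems possess one is the subject of \cite{cj21}. To our knowledge, the following problem has remained open: \emph{for arbitrary positive coefficients, does the system have an entropy, and do its solutions converge to constants?}

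\smallskip

We answer both questions in the negative, by constructing a travelling wave. Travelling patterns are familiar in other nonreciprocal models \cite{ybm}, where they arise from a linear instability of the uniform state. No such instability exists here, so the construction has to work at large amplitude. Pathological solutions of general quasilinear parabolic systems are also classical \cite{sj}, but there the nonlinearity is chosen to fit the solution. Here the motilities must be affine functions of the densities, with positive coefficients.

\smallskip

Our construction resembles the way Carlier and Laborde \cite{cl}, following Di Francesco and Fagioli \cite{dff}, handle nonsymmetric interactions. A system that is not a gradient flow splits into scalar gradient flows once the interaction terms are frozen. Estimates for the frozen equations do not depend on any symmetry, and the coupling can be restored afterwards, either by a semi-implicit scheme or by Schauder's theorem \cite[Section 5]{cl}. In \cite{cl} this is a tool for the Cauchy problem. Here, freezing serves to design a solution. Each frozen equation is a map from the motility of a species to its density. Since reciprocity is not required, these maps can be composed in any order, and we exhibit a composition of nine of them that regenerates a pulse.

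\smallskip

Section \ref{sec-frozen} states the main theorem and introduces the frozen equation. The theorem is proved in section \ref{sec-proof}. Section \ref{sec-profiles} deals with prescribed profiles, and section \ref{sec-entropy} draws the consequences for entropies and compactness.

\section{Travelling waves and the frozen equation}\label{sec-frozen}

We work on $\T^d=\R^d/\Z^d$, $d\ge1$, with the system
\begin{equation}\label{skt}
\partial_t u_i=\Delta\big(p_i(u)u_i\big),\qquad p_i(u):=a_{i0}+\sum_{j=1}^n a_{ij}u_j,\qquad i=1,\dots,n,
\end{equation}
where $a_{i0}>0$ and $a_{ij}\ge0$. It can be written $\partial_tu=\dive(A(u)\nabla u)$, where
\[
A_{ij}(u)=p_i(u)\delta_{ij}+a_{ij}u_i
\]
is the Jacobian matrix of $u\mapsto(p_i(u)u_i)_i$. For $u\in(0,\infty)^n$, conjugation by $\mathrm{diag}(u)$ turns $A(u)$ into the matrix with entries $p_i(u)\delta_{ij}+a_{ij}u_j$. By Gershgorin's theorem,
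\begin{equation}\label{spectrum}
\mathrm{Re}\,\lambda\ge\min_i a_{i0}>0\quad\mbox{for every eigenvalue $\lambda$ of $A(u)$.}
\end{equation}
This is the normal ellipticity and the linear stability mentioned above.

Denote by $\overline f$ the mean of a periodic function $f$. If $U:\R\to(0,\infty)^n$ is smooth, $T$-periodic and satisfies
\begin{equation}\label{wave}
\big(p_i(U)U_i\big)'=\overline{U_i}-U_i,\qquad i=1,\dots,n,
\end{equation}
then
\begin{equation}\label{sol}
u(t,x):=U(Tx_1-T^2t)
\end{equation}
solves \eqref{skt} on $\R\times\T^d$. We call such a $U$ a \emph{travelling wave}.

\begin{thm}\label{main}
There is an integer $n_0$ such that, for every $n\ge n_0$, one can choose all the coefficients $a_{i0}$ and $a_{ij}$ strictly positive so that \eqref{skt} has a nonconstant, real analytic travelling wave. In particular, in every dimension, \eqref{skt} then has a smooth positive time-periodic solution that stays at a fixed positive distance from the constant states.
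\end{thm}

If the motility $p$ of one species is frozen, its equation reads
\[
\partial_tu=\dive\big(p\,u\,\nabla(\log u+\log p)\big).
\]
This is a weighted Wasserstein gradient flow in the potential $\log p$. For $p=q(x_1-t)/c$, its travelling wave is given by the next lemma. For a positive Lipschitz function $f$ we write $[f]:=\Vert f'/f\Vert_{L^\infty}$. Note that $[f+h]\le\max([f],[h])$.

\begin{lem}\label{frozen}
Let $c>0$ and let $q$ be positive, Lipschitz and $T$-periodic. The equation
\begin{equation}\label{ode}
w'=c\Big(1-\frac wq\Big)
\end{equation}
has a unique $T$-periodic solution. It depends continuously on $(c,q)$ for the uniform norm, and $\min q\le w\le\max q$. The function $X:=w/q$ satisfies
\begin{equation}\label{Xprop}
\Big(\frac qc\,X\Big)'=\overline X-X,\qquad [X]\le[q]+\frac{2c}{\min q}.
\end{equation}
Moreover, for $r\le s$ and $\Lambda(r,s):=c\int_r^s\dd\sigma/q(\sigma)$,
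\begin{align}
w(s)&\le w(r)e^{-\Lambda(r,s)}+c(s-r),\label{up1}\\
w(s)&\le w(r)e^{-\Lambda(r,s)}+\max_{[r,s]}q,\label{up2}\\
w(s)&\ge c(s-r)e^{-\Lambda(r,s)},\label{low1}\\
w(s)&\ge\tfrac12\min\{\mu,\,c(s-r)\}\quad\mbox{if $q\ge\mu>0$ on $[r,s]$.}\label{low2}
\end{align}
\end{lem}

\begin{proof}
Duhamel's formula
\[
w(s)=w(r)e^{-\Lambda(r,s)}+\int_r^sc\,e^{-\Lambda(\sigma,s)}\dd\sigma
\]
with $r=s-T$ gives existence, uniqueness and continuous dependence. At an extremum of $w$ we have $w=q$, whence the bounds on $w$. Averaging \eqref{ode} gives $\overline X=1$, and $|w'/w|\le c/w+c/q$. This proves \eqref{Xprop}.

Inequalities \eqref{up1} and \eqref{low1} follow directly from Duhamel's formula. So does \eqref{up2}, because $\int_r^s(c/q(\sigma))e^{-\Lambda(\sigma,s)}\dd\sigma\le1$. If $q\ge\mu$ on $[r,s]$, the integral term is at least $\mu(1-e^{-c(s-r)/\mu})$, which gives \eqref{low2}.
\end{proof}

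Both properties in \eqref{Xprop} are preserved when $X$ is multiplied by a positive constant.

We now fix the parameters. Let $k$ be a large integer and set
\[
N:=k^2,\qquad R:=e^{2N},\qquad T:=2\lceil R^{3/2}\rceil,\qquad\eps:=R^{-20}.
\]
We write $a\lesssim b$ if $a\le e^{Ck}b$ for an absolute constant $C$, and $a\approx b$ if $a\lesssim b\lesssim a$. Thus powers of $k$ are $\lesssim1$, while $e^{Ck}$ is smaller than any fixed positive power of $R$ once $k$ is large. We shall impose finitely many absolute lower bounds on $k$ without further comment. A $T$-periodic Lipschitz function $f$ is called \emph{moderate} if $R^{-9}\le f\le R^9$.

Let $\zeta$ be Lipschitz and $T$-periodic, with $\eps\le\zeta\le2\eps$. Its only role is to make all the coefficients positive in the end. We use two operations on moderate functions $f$.

\begin{itemize}
\item \emph{Inversion.} Solve \eqref{ode} with $q=f+\zeta$ and $c=\eps$, and set $\I(f):=w/(w(0)q)$. Since $w'\le\eps$ and $\eps T\le R^{-9}\le\min w$, we have $\max w\le2\min w$. Also $f\le q\le2f$. Hence
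\begin{equation}\label{inv}
\frac1{4f}\le\I(f)\le\frac2f .
\end{equation}

\item \emph{Filtering.} Given $c>0$, solve \eqref{ode} with $q=\I(f)+\zeta$, and set $\HH_c(f):=w/q$. By \eqref{inv},
\begin{equation}\label{filt}
\frac1{4f}\le q\le\frac3f,\qquad\frac{fw}{3}\le\HH_c(f)\le4fw .
\end{equation}
\end{itemize}

An inversion uses one frozen equation and a filtering uses two. We shall also form positive linear combinations of integer translates. These will correspond to distinct species carrying shifted copies of the same profile.

The unknown of the fixed point problem is a pulse of height about $R$, located in $[0,3k]$. Let $\K$ be the set of pairs $(B,\zeta)$ of $T$-periodic Lipschitz functions such that
\begin{equation}\label{pulse}
1\le B\le17R,\qquad B\ge R\mbox{ on }[k,2k],\qquad B\le2\mbox{ on }[3k,T],
\end{equation}
and
\begin{equation}\label{lip}
\eps\le\zeta\le2\eps,\qquad[B]\le R^{22},\qquad[\zeta]\le R^{22}.
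\end{equation}
This set is convex, and compact for the uniform norm. It is nonempty: take $\zeta=\eps$ and $\log B$ piecewise affine.

\section{Existence proof}\label{sec-proof}

Fix $(B,\zeta)\in\K$. The proof of Theorem \ref{main} has three parts. We first raise the height of the pulse from $R$ to $R^2$, at the price of a long tail. We then spend part of this gain to create a steep edge. Finally, two such edges are used to cut out a new pulse satisfying \eqref{pulse}. Throughout, we use the nondecreasing function
\[
\theta(s):=\min\Big\{1,\frac{1+s}{R}\Big\},\qquad s\ge0.
\]

\subsection{Gain of height}

Set
\[
c_1:=\frac{k^2}R,\qquad c_2:=\frac{k^5}R,\qquad Y_1:=\HH_{c_1}(B),\qquad Y_2:=\HH_{c_2}(Y_1),\qquad g:=\I(Y_2).
\]
We denote by $w_j$, $q_j$ and $\Lambda_j$ the quantities of Lemma \ref{frozen} attached to the filtering with parameter $c_j$.

\begin{lem}\label{height}
The functions $Y_1$ and $Y_2$ are moderate, and
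\[
R^{-2}\lesssim g\lesssim R^2\mbox{ on }\R,\qquad g\lesssim\theta^{-2}\mbox{ on }[0,T],\qquad g\approx\theta^{-2}\mbox{ on }[4k,T].
\]
\end{lem}

\begin{proof}
{\bf Step 1:} First filtering. By \eqref{filt} and \eqref{pulse}, both $q_1$ and $w_1$ take values in $[1/(68R),3]$. Hence $1/(204R)\le Y_1\le204R$. On $[3k,T]$ we have $q_1\ge1/8$, so that
\begin{equation}\label{Y1w1}
w_1/3\le Y_1\le8w_1\le24\quad\mbox{on }[3k,T].
\end{equation}
Since $\Lambda_1(0,3k)\ge c_1kR/3=k^3/3$, inequality \eqref{up1} gives
\[
w_1(3k)\le3e^{-k^3/3}+3kc_1\le4kc_1 .
\]
Applying \eqref{up1} and \eqref{low2} with $r=3k$, we obtain, for $s\in[3k,T]$,
\[
\tfrac12\min\{\tfrac18,\,c_1(s-3k)\}\le w_1(s)\le\min\{3,\,2c_1s\}.
\]
Together with \eqref{Y1w1}, this shows that
\begin{equation}\label{Y1}
Y_1\approx\theta\quad\mbox{on }[4k,T].
\end{equation}
It also shows that $w_1(0)=w_1(T)\ge1/16$. Integrating \eqref{ode}, we get
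\begin{equation}\label{Y1mass}
\int_0^{3k}Y_1=3k+\frac{w_1(0)-w_1(3k)}{c_1}\ge\frac1{20c_1}.
\end{equation}

\smallskip

{\bf Step 2:} Second filtering. By \eqref{filt}, both $q_2$ and $w_2$ take values in $[1/(816R),612R]$. Hence $R^{-2}\lesssim Y_2\lesssim R^2$. By \eqref{filt} and \eqref{Y1mass},
\[
\Lambda_2(0,3k)\ge\frac{c_2}{60c_1}=\frac{k^3}{60}.
\]
Therefore \eqref{up1} gives $w_2(3k)\le612Re^{-k^3/60}+3kc_2\le4kc_2$, and then $w_2(s)\le2c_2s$ on $[3k,T]$. In particular $w_2(R)\lesssim1$. On $[R,T]$ we have $q_2\lesssim1$ by \eqref{Y1}, so \eqref{up2} with $r=R$ gives $w_2\lesssim1$ there. Thus $w_2\lesssim\theta$ on $[4k,T]$.

Conversely, $q_2\ge1/96$ on $[3k,T]$ by \eqref{Y1w1}, so \eqref{low2} gives $w_2\gtrsim\theta$ on $[4k,T]$. It follows that
\[
Y_2\approx Y_1w_2\approx\theta^2\quad\mbox{on }[4k,T].
\]
The claims on $g$ now follow from \eqref{inv} and from the fact that $\theta^{-2}\approx R^2$ on $[0,4k]$.
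\end{proof}

\subsection{Gain of steepness}

We spread the pulse $g$ to the left with an exponential weight:
\[
F(s):=\sum_{j=0}^\infty e^{-j}g(s+j)=\frac1{1-e^{-T}}\sum_{j=0}^{T-1}e^{-j}g(s+j).
\]
Introduce the $1$-periodic function $P$ and its mean $\Pi$ by
\[
P(s):=\sum_{\sigma\in s+\Z,\ \sigma\ge0}e^{-\sigma}g(\sigma),\qquad\Pi:=\int_0^1P=\int_0^\infty e^{-\sigma}g(\sigma)\dd\sigma .
\]
Lemma \ref{height} gives $P\approx R^2$; for the lower bound, keep only the term with $\sigma\in[4k,4k+1)$. Hence $\Pi\approx R^2$.

Let $s\in[-T/2,0]$. In the series defining $F(s)$, the terms with $s+j\ge0$ add up to $e^sP(s)$. The other terms involve only values of $g$ on $[-T/2,0]$, where $g\approx1$ by periodicity. Using also $F\ge g$, we find
\begin{equation}\label{Fleft}
e^sP(s)\le F(s)\le e^sP(s)+e^{Ck},\qquad F(s)\approx1+R^2e^s\quad\mbox{on }[-T/2,0].
\end{equation}
On the other half of the period,
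\begin{equation}\label{Fright}
F\approx\theta^{-2}\quad\mbox{on }[0,T/2].
\end{equation}
Indeed, the lower bound comes from the term $j=4k$. For the upper bound, the terms with $j\le T/2$ are $\lesssim e^{-j}\theta(s)^{-2}$, and the sum of the remaining ones is $\lesssim e^{-T/2}R^2\le1$. In particular $1\lesssim F\lesssim R^2$, so $F$ is moderate.

We now filter $F$, with a parameter that depends on $(B,\zeta)$:
\[
c_3:=\frac{e^N}{\Pi}\approx R^{-3/2},\qquad V:=\HH_{c_3}(F).
\]
This is allowed because the coefficients of \eqref{skt} are among our unknowns. The choice of $c_3$ fixes the position of the edge, through the inequalities
\begin{equation}\label{tune}
e^{s+N-1}\le c_3\int_{s-1}^se^\sigma P(\sigma)\dd\sigma\le e^{s+N},\qquad s\in\R.
\end{equation}

\begin{lem}\label{steep}
We have $R^{-2}\lesssim V\lesssim R^2$ on $\R$, and
\[
V\gtrsim R^{5/4}\mbox{ on }[-N-k,-N],\qquad V\lesssim1\mbox{ on }[-N+k,\,T-4N].
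\]
\end{lem}

\begin{proof}
By \eqref{filt}, $R^{-2}\lesssim w_3\lesssim1$ and $V\approx Fw_3$. This gives the first claim.

Let $s\in[-N-k,-N]$ and $r:=s-R^{5/4}\ge-T/2$. By \eqref{filt}, \eqref{Fleft} and \eqref{tune},
\[
\Lambda_3(r,s)\le4c_3\int_r^sF\le4\sum_{j\ge0}e^{-j}+4c_3e^{Ck}R^{5/4}\le8 .
\]
Hence \eqref{low1} gives $w_3(s)\ge e^{-8}c_3R^{5/4}\gtrsim R^{-1/4}$. Since $F(s)\gtrsim R^2e^{-N}=R^{3/2}$, we get $V(s)\gtrsim R^{5/4}$.

Next, let $s\in[-N+k,0]$. By \eqref{filt}, \eqref{Fleft} and \eqref{tune},
\[
\Lambda_3(s-1,s)\ge\tfrac13e^{k-1}\ge20k^2=10\log R .
\]
Thus \eqref{up2} and \eqref{Fleft} give
\[
w_3(s)\lesssim R^{-10}+\max_{[s-1,s]}\frac1F\lesssim\frac1{F(s)}.
\]
For $s\in[0,T/2]$, we apply \eqref{up2} with $r=-1$. We have $\Lambda_3(-1,s)\ge10\log R$, and $F\approx R^2$ on $[-1,0]$. By \eqref{Fright} and the monotonicity of $\theta$,
\[
w_3(s)\lesssim R^{-10}+\max_{[-1,s]}\frac1F\lesssim\theta(s)^2\approx\frac1{F(s)}.
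\]
So $V\lesssim1$ on $[-N+k,T/2]$. Finally, on $[-T/2,-4N]$ we have $R^2e^s\le1$, hence $F\lesssim1$ and $V\lesssim1$. Periodicity concludes the proof.
\end{proof}

\subsection{Closing the loop}

Set $W:=\I(V)$ and
\begin{equation}\label{Q}
Q(s):=\frac1{8R}+R^{1/8}\,W(s-N-2k)+R^{-9/8}\sum_{j=0}^{3N}V(s-N+j).
\end{equation}
This function is moderate, and $Q\ge1/(8R)$. Lemma \ref{steep} and \eqref{inv} yield the following three facts.

\begin{itemize}
\item If $s\in[k,2k]$, then $s-N-2k\in[-N-k,-N]$, and all the points $s-N+j$ lie in $[-N+k,T-4N]$. The last two terms of \eqref{Q} are therefore $\lesssim R^{-9/8}$, and $Q(s)\le1/(4R)$.

\item If $s\in[3k,T-3N]$, then $s-N-2k\in[-N+k,T-4N]$. The second term of \eqref{Q} is $\gtrsim R^{1/8}$, and $Q(s)\ge2$.

\item If $s\in[-3N,0]$, then $s-N+j\in[-N-1,-N]$ for $j=\lfloor-s\rfloor$. The third term of \eqref{Q} is $\gtrsim R^{1/8}$, and again $Q(s)\ge2$.
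\end{itemize}

By \eqref{inv} and periodicity, the function $Z:=\I(Q)$ thus satisfies
\begin{equation}\label{Z}
0<Z\le16R,\qquad Z\ge R\mbox{ on }[k,2k],\qquad Z\le1\mbox{ on }[3k,T].
\end{equation}

We have solved \eqref{ode} nine times. The resulting profiles $X_m$, with their data $q=f_m+\zeta$ and $c=\gamma_m$, are as follows:
\[
\begin{array}{c|ccccccccc}
m&1&2&3&4&5&6&7&8&9\\ \hline
X_m&\I(B)&Y_1&\I(Y_1)&Y_2&g&\I(F)&V&W&Z\\
f_m&B&X_1&X_2&X_3&X_4&F&X_6&X_7&Q\\
\gamma_m&\eps&c_1&\eps&c_2&\eps&\eps&c_3&\eps&\eps
\end{array}
\]
All these profiles are bounded by $R^3$, so that
\[
\Sigma(s):=\sum_{m=1}^9\sum_{j=0}^{T-1}X_m(s+j)\le9TR^3\le R^5 .
\]
Define
\[
\widehat B:=1+Z,\qquad\widehat\zeta:=\eps\,(1+R^{-5}\Sigma).
\]

We claim that $(\widehat B,\widehat\zeta)\in\K$. Conditions \eqref{pulse} follow from \eqref{Z}, and clearly $\eps\le\widehat\zeta\le2\eps$. For $m\ge2$, the function $f_m$ is a nonnegative linear combination of the constant $1$ and of integer translates of $X_1,\dots,X_{m-1}$. Moreover $\gamma_m\le1$ and $f_m+\zeta\ge\eps$. By \eqref{Xprop} and induction on $m$,
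\[
[X_m]\le R^{22}+18R^{20},\qquad m=1,\dots,9 .
\]
Adding a constant contracts this seminorm:
\[
[\widehat B]\le\frac{16R}{1+16R}\big(R^{22}+18R^{20}\big)\le R^{22},\qquad[\widehat\zeta]\le\frac12\big(R^{22}+18R^{20}\big)\le R^{22}.
\]
This proves the claim.

The map $(B,\zeta)\mapsto(\widehat B,\widehat\zeta)$ is continuous for the uniform norm, by Lemma \ref{frozen} and because $c_3$ depends continuously on $g$. By Schauder's theorem it has a fixed point in $\K$. From now on, all the objects above refer to this fixed point. In particular $c_3$ is now a fixed number, and
\[
B=1+X_9,\qquad\zeta=\eps+\eps R^{-5}\Sigma .
\]

Let $n_0:=9T$. Index the species by $i=(m,j)$, with $1\le m\le9$ and $j\in\Z/T\Z$, and set $U_{(m,j)}:=X_m(\cdot+j)$. Each $f_m(\cdot+j)$, now including the case $m=1$, is a nonnegative linear combination of $1$ and of the $U_i$. Furthermore
\[
\zeta(\cdot+j)=\eps+\eps R^{-5}\sum_iU_i .
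\]
Consequently there are strictly positive constants $a_{i0}$ and $a_{ii'}$ such that
\[
\frac{(f_m+\zeta)(\cdot+j)}{\gamma_m}=a_{i0}+\sum_{i'}a_{ii'}U_{i'},\qquad i=(m,j).
\]
With these coefficients, the first identity in \eqref{Xprop} is exactly \eqref{wave}. The solution $U$ is positive, and it is nonconstant by \eqref{Z}.

By \eqref{spectrum}, the map $u\mapsto(p_i(u)u_i)_i$ is a local analytic diffeomorphism. Since $U$ is continuous, \eqref{wave} is locally an analytic differential equation for the unknown $(p_i(U)U_i)_i$. Hence $U$ is real analytic.

To pass from $n$ to $n+1$ species, replace $U_1$ by two copies of $U_1/2$, and duplicate $a_{10}$ as well as the first row and the first column of $(a_{ij})$. Finally, the solution \eqref{sol} is a translate of its initial value at all times, so its distance to the constants does not depend on $t$. Theorem \ref{main} is proved.

\section{Extension to prescribed profiles}\label{sec-profiles}

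The pulses built above are very particular. They can nevertheless drive a species of essentially any shape.

\begin{thm}\label{profiles}
Let $f$ be a positive continuous $1$-periodic function and let $\eta>0$. There exist $n$, coefficients $a_{i0}>0$ and $a_{ij}\ge0$, and a smooth positive solution $u$ of \eqref{skt} of the form \eqref{sol}, such that
\[
|u_n(t,x)-f(x_1-Tt)|\le\eta\quad\mbox{for all }(t,x).
\]
\end{thm}

\begin{proof}
Consider the profile $g=X_5$ at the fixed point. Lemma \ref{height} gives
\[
\int_0^Tg\gtrsim R^2,\qquad\int_{R^{1/2}}^Tg\lesssim R^{3/2}.
\]
Since $R^{1/2}/T\to0$, the probability densities $g(T\cdot)/\overline g$ on $\T^1$ converge weakly to $\delta_0$ as $k\to\infty$. Their convolutions with $1/f$ therefore converge uniformly to $1/f$.

Fix $k$ large, replace the convolution by a Riemann sum, and add a small constant. We obtain a function
\[
q=b+\sum_{j=0}^{M-1}b_j\,g(\cdot-jT/M),\qquad b>0,\quad b_j>0,
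\]
such that $|1/q(Ts)-f(s)|\le\eta/2$ for all $s$.

Now take $M$ uncoupled copies of the system of section \ref{sec-proof}, the wave of the $j$-th copy being shifted by $jT/M$. Add one species that does not act on the others and has motility $q/c$. By Lemma \ref{frozen}, $w/(w(0)q)$ is a travelling profile for this species. Since $\max w-\min w\le cT$ and $w\ge\min q$, this profile converges uniformly to $1/q$ as $c\to0$. It remains to choose $c$ small.
\end{proof}

\section{Entropies and compactness}\label{sec-entropy}

Following \cite{jungel,cj21}, we say that \eqref{skt} has an \emph{entropy structure} if there is a convex function $h\in C^2((0,\infty)^n)$ such that
\begin{equation}\label{entropy}
\xi\cdot D^2h(u)A(u)\xi>0\quad\mbox{for all }u\in(0,\infty)^n,\ \xi\in\R^n\setminus\{0\}.
\end{equation}

\begin{thm}\label{noentropy}
For the coefficients of Theorem \ref{main}, no $C^2$ function $h$, convex or not, satisfies \eqref{entropy}. More generally, no functional of $u(t,\cdot)$ is strictly decreasing along every nonconstant smooth positive solution.
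\end{thm}

\begin{proof}
The second statement holds because the solution \eqref{sol} is periodic in time. The first one follows from it, since along this solution
\[
\frac{\mathrm d}{\mathrm dt}\int_{\T^d}h(u)\dd x=-\int_{\T^d}\partial_1u\cdot D^2h(u)A(u)\,\partial_1u\dd x ,
\]
and \eqref{entropy} would make the right-hand side negative.
\end{proof}

In the existence theory, the entropy serves to obtain strong compactness (see \cite{jungel} and the review \cite{dj}). One might hope to get this compactness by other means. The next result shows that it is false, even for smooth solutions that are bounded above and below.

\begin{thm}\label{nocompact}
{\rm(i)} For the coefficients of Theorem \ref{main}, there is a sequence of smooth solutions on $\R\times\T^d$, with values in a fixed compact subset of $(0,\infty)^n$, that has no subsequence converging in $L^1$ on any nonempty open set. In particular, pointwise bounds on a smooth solution do not control its interior modulus of continuity.

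{\rm(ii)} With one more species and suitable coefficients $a_{i0}>0$, $a_{ij}\ge0$, there is a sequence of smooth solutions on $(0,\infty)\times\T^d$, with values in a fixed compact subset of $(0,\infty)^{n+1}$, whose weak-$*$ limit does not solve \eqref{skt} in the sense of distributions.
\end{thm}

\begin{proof}
For $\omega\in\{T,2T,3T,\dots\}$, set $u^\omega(t,x):=U(\omega x_1-\omega^2t)$. These are solutions of \eqref{skt}. As $\omega\to\infty$, $u^\omega$ converges weakly-$*$ to $\overline U$, while $|u^\omega-\overline U|$ converges weakly-$*$ to a positive constant. This proves (i).

For (ii), choose $i$ such that $X:=U_i$ is nonconstant, and let $p:=p_i(U)$. Then $(pX)'=\overline X-X$. Multiplying by $pX$ and averaging gives $\overline{pX(X-\overline X)}=0$. With $p_*:=\overline{pX}/\overline X$, we deduce
\begin{equation}\label{gap}
0<\overline{p\,(X-\overline X)^2}=-\overline X\;\overline{p\,(X-\overline X)}=\overline X^{\,2}\,(\overline p-p_*).
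\end{equation}

Add a species $z$ with motility $p_i(u_1,\dots,u_n)$, which does not act on the others. Fix a smooth nonconstant $z_0:\T^d\to[1,2]$, and let $z^\omega$ solve the linear parabolic problem
\[
\partial_tz^\omega=\Delta\big(p(\omega x_1-\omega^2t)\,z^\omega\big),\qquad z^\omega(0,\cdot)=z_0\,u_i^\omega(0,\cdot).
\]
Then $(u^\omega,z^\omega)$ solves the enlarged system, and $u_i^\omega\le z^\omega\le2u_i^\omega$ by the comparison principle. Along a subsequence, $z^\omega$ converges weakly-$*$ to some $z$.

We identify $z$ by the classical method of perturbed test functions \cite{evans}. The equation $p\psi'-\psi=p_*-p$ has a unique $T$-periodic solution, because $\int_0^T1/p>0$. Multiplying it by $X$ and averaging gives $-\overline X\,\overline\psi=0$. Hence $\psi=\chi'$ for a periodic function $\chi$. Given $\phi\in C_c^\infty([0,\infty)\times\T^d)$, set
\[
\phi^\omega:=\phi+\omega^{-2}\chi(\omega x_1-\omega^2t)\,\Delta\phi .
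\]
Then, uniformly,
\[
\partial_t\phi^\omega+p(\omega x_1-\omega^2t)\,\Delta\phi^\omega=\partial_t\phi+p_*\Delta\phi+O(\omega^{-1}).
\]
Testing the equation for $z^\omega$ with $\phi^\omega$ and letting $\omega\to\infty$, we obtain
\[
\partial_tz=p_*\Delta z,\qquad z(0,\cdot)=\overline X\,z_0 .
\]
If $(\overline U,z)$ solved the enlarged system, we would also have $\partial_tz=p_i(\overline U)\Delta z=\overline p\,\Delta z$. By \eqref{gap}, this would force $\Delta z=0$ and $\partial_tz=0$, which is impossible since $z_0$ is nonconstant.
\end{proof}

\begin{rem}
The number $n_0$ given by our proof is very large. Two species with positive coefficients always satisfy detailed balance, so $n_0\ge3$ is necessary, and we do not know whether three species suffice. We make no claim about the stability of the waves. The initial data in Theorem \ref{nocompact} converge only weakly, and our results neither establish nor exclude global existence for arbitrary coefficients. They show that a proof of it can rely neither on an entropy structure nor on compactness derived from pointwise bounds.
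\end{rem}

\end{document}
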